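\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\h}{\mathbf H}
\newcommand{\p}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\LL}{\mathbf L}
\newcommand{\one}{\mathbf 1}
\newcommand{\CA}{\mathcal A}
\newcommand{\CG}{\mathcal G}
\newcommand{\CK}{\mathcal K}
\newcommand{\CS}{\mathcal S}
\newcommand{\SLE}{\mathrm{SLE}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Minkowski content of the $\SLE$ light cone\\
and of $\SLE_\kappa(\rho)$ in the light cone regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

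\begin{document}
\maketitle

\begin{abstract}
Fix $\kappa\in(0,4)$ and let $\LL(\theta)$ be the $\SLE_\kappa$ light cone with opening angle $\theta$ of a Gaussian free field. Its Hausdorff dimension $d$ was computed by Miller. We prove that whenever $0<\theta<\pi$ and $d<2$, the $d$-dimensional Minkowski content of $\LL(\theta)$ exists almost surely and defines a locally finite measure whose support is the whole light cone. We also show that the probability that $\LL(\theta)$ comes within distance $\epsilon$ of a point $z$ is $G(z)\epsilon^{2-d}$ with $0<G(z)<\infty$, up to a polynomially smaller error. The same statements hold for the range of an $\SLE_\kappa(\rho)$ process with $(\frac\kappa2-4)\vee(-2-\frac\kappa2)<\rho<-2$.
\end{abstract}

\tableofcontents

\section{Introduction}

A Gaussian free field (GFF) $h$ on a planar domain is too rough to be evaluated at a point, but the equation $\eta'=e^{i(h(\eta)/\chi+a)}$ can nevertheless be solved in a canonical way \cite{Dub,IG1,IG4}. Its solutions are called the flow lines of $h$ with angle $a$. When $\chi=\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2$ with $\kappa\in(0,4)$, they are variants of $\SLE_\kappa$.

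Our aim is to find the exact size, in the sense of Minkowski content, of the sets which flow lines sweep out when their angle is allowed to vary. Let $h$ be a GFF on the upper half-plane $\h$ whose boundary data is piecewise constant with finitely many changes, and let $I\subseteq\R$ be a point or an interval. The {\bf light cone} $\LL(\theta)$ from $I$ is the closure of the union of the angle-varying flow lines which start from $I$ and have angles in $[-\frac\theta2,\frac\theta2]$. (See Section~\ref{ss:paths} for the precise definition.) We always assume that the boundary data allows at least one such flow line to start. Put
\[
 d=d(\kappa,\theta)=\frac{(\kappa(1-\bar\theta)+4\bar\theta)(\kappa+8+(\kappa-4)\bar\theta)}{8\kappa},
 \qquad \bar\theta=\frac\theta\pi,\qquad \theta_c=\frac{\pi\kappa}{4-\kappa}.
\]
Miller proved in \cite[Theorem~1.1]{Mil} that for $I=\{0\}$ and $\theta\in[0,\pi]$,
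\begin{equation}\label{e:miller}
 \dim_{\mathcal H}\LL(\theta)=d\wedge2\quad\text{almost surely.}
\end{equation}
The light cones with $\theta=0$ and $\theta=\pi$ are ranges of $\SLE_\kappa$ and $\SLE_{16/\kappa}$ type curves, and those with $\theta\ge\theta_c$ are two-dimensional. We treat all of the remaining angles, for which $1+\frac\kappa8<d<2$. Let
\[
 \mu_\epsilon(dz)=\epsilon^{d-2}\,\one\{\dist(z,\LL(\theta))<\epsilon\}\,dz,
\]
where $dz$ is area measure on $\h$. Our main result replaces the exponent in \eqref{e:miller} by a limit.

\begin{theorem}\label{t:main}
Fix $\kappa\in(0,4)$ and $0<\theta<\pi\wedge\theta_c$. There exist $\xi=\xi(\kappa,\theta)>0$, a locally bounded function $G\colon\h\to(0,\infty)$, and a random Radon measure $\mu$ on $\h$ such that the following hold for every compact set $K\subseteq\h$.
\begin{enumerate}[(i)]
\item Uniformly in $z\in K$,
\[ \p[\dist(z,\LL(\theta))<\epsilon]=G(z)\epsilon^{2-d}+O(\epsilon^{2-d+\xi}). \]
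\item Almost surely, $\mu_\epsilon\to\mu$ vaguely as $\epsilon\to0$. For each Borel set $A\subseteq K$ we have $\mu_\epsilon(A)\to\mu(A)$ almost surely,
\[ \E[(\mu_\epsilon(A)-\mu(A))^2]=O(\epsilon^\xi),\quad\text{and}\quad \E[\mu(A)]=\int_AG(z)\,dz. \]
\item Almost surely, the support of $\mu$ is $\LL(\theta)\cap\h$ and $\mu|_K$ has finite $s$-energy for every $s<d$.
\end{enumerate}
\end{theorem}

In particular, if $A\subseteq\h$ is a fixed closed disk, then the $d$-dimensional Minkowski content of $\LL(\theta)\cap A$ almost surely exists and is finite, and it is positive as soon as $\LL(\theta)$ meets the interior of $A$. It follows that the $d$-dimensional Hausdorff measure of $\LL(\theta)$ is locally finite in $\h$. A conformal map $\varphi$ is nearly a similarity on small disks, so (ii) also shows that $\mu$ is conformally covariant: the Minkowski content measure of $\varphi(\LL(\theta))$ is the push-forward of $|\varphi'|^d\,d\mu$.

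Miller and Sheffield showed in \cite[Theorem~1.2]{MS} that for $(\frac\kappa2-4)\vee(-2-\frac\kappa2)<\rho<-2$, the range of an $\SLE_\kappa(\rho)$ process is a light cone from $I=\R_-$ with opening angle $\pi(\rho+2)/(\frac\kappa2-2)$. This angle lies in $(0,\pi\wedge\theta_c)$, and so we obtain the following.

\begin{theorem}\label{t:rho}
Let $\kappa\in(0,4)$ and $(\frac\kappa2-4)\vee(-2-\frac\kappa2)<\rho<-2$. All of the conclusions of Theorem~\ref{t:main} hold for the range of an $\SLE_\kappa(\rho)$ process in $\h$ from $0$ to $\infty$ with force point at $0^+$, where
\[ d=\frac{(\kappa-2(2+\rho))(\kappa+2(6+\rho))}{8\kappa}. \]
\end{theorem}

For ordinary $\SLE$, the existence of the Minkowski content is due to Lawler and Rezaei \cite{LR}. Zhan \cite{Zhan} proved it for the intersection of $\SLE_\kappa(\underline\rho)$ with the boundary. Both arguments start from an explicit Green's function. The closest analog of Theorem~\ref{t:main} for a set with holes is the recent theorem of Miller and Yuan \cite{MY} on CLE carpets and gaskets, which compares the content with a measure previously built from Liouville quantum gravity. For the curves of Theorem~\ref{t:rho}, Kavvadias and Miller \cite{KM} constructed a quantum natural time and found the dimension of the intersection with the boundary. As far as we know, \eqref{e:miller} has remained the sharpest statement about the Euclidean size of light cones in the bulk.

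Our proof uses neither a formula for $G$ nor a measure constructed beforehand. It is a renewal argument. The components of the region between two flow lines with a common starting point and the two extreme angles, which we call \emph{beads}, contain independent conformal copies of a single light cone. We explore $\LL(\theta)$ towards a point and regenerate whenever we find a small bead with a prescribed law. The main step is a Harnack-type inequality (Lemma~\ref{l:harnack}): no configuration is much better at sending the light cone close to the point than the regeneration law is. We deduce it from the fact that every angle-varying flow line which crosses an annulus is caught by a finite net of flow lines. This yields sharp asymptotics with an unidentified exponent $\alpha$, and we use \eqref{e:miller} to see that $\alpha=2-d$. Thus we do not give a new proof of \eqref{e:miller}. We also do not compute $G$.

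Several ideas are borrowed. The barrier in Lemma~\ref{l:shield} is the one used in \cite[Section~3]{Mil}. The second moment scheme of Section~\ref{s:content} is that of \cite{LR}; see also \cite{GPS}. The iteration over scales in Lemma~\ref{l:scales} is a variant of arguments in \cite{MQ,GM}. The regeneration is a Nummelin splitting \cite{Num}, and pairing a minorization with a Harnack inequality is a familiar device for killed Markov chains \cite{CV}. Laplace transforms of log conformal radii were used in a similar way in \cite{SSW}.

Throughout, $\kappa$ and $\theta$ are as in Theorem~\ref{t:main}. By adding a constant to $h$, we take the range of angles to be $[0,\theta]$. We write $\LL=\LL(\theta)$, $B_r=B(0,r)$, and
\[ \lambda=\frac\pi{\sqrt\kappa},\qquad u=\frac{\theta\chi}\lambda\in\Big(0,\frac\kappa2\wedge\big(2-\frac\kappa2\big)\Big). \]
The notation $x\lesssim y$ means that $x\le Cy$ for a constant $C$.

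\subsection*{Outline}
Section~\ref{s:prelim} collects the facts that we need about the GFF and its flow lines. In Section~\ref{s:cross} we bound the probability of crossing an annulus in terms of the light cone from a single point. Section~\ref{s:one} contains the renewal argument, and in Section~\ref{s:content} we prove Theorem~\ref{t:main}.

\section{Preliminaries}\label{s:prelim}

\subsection{Radon--Nikodym derivatives}

Fields are viewed modulo $2\pi\chi$. Let $\p_*$ be the law of the whole-plane GFF modulo $2\pi\chi$. Its flow lines are invariant in law under similarities. For $f$ harmonic in $B_{20}$, let $\p_f$ be the law of $f$ plus a zero-boundary GFF on $B_{20}$. Put
\[ N(f)=1+\sup_{B_{10}}|\nabla f|\quad\text{and}\quad \CA=B_8\setminus\overline{B_1}. \]
Suppose that $h$ has law $\p_*$, or is a GFF with bounded boundary data on a domain containing $B(z,20r)$. By the Markov property, given $h$ outside of $B(z,20r)$ the field $h(z+r\,\cdot)$ has law $\p_f$ for a random $f$. The variable $N(f)$ has Gaussian tails, uniformly in $z$ and $r$.

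\begin{lemma}\label{l:rn}
Let $R\ge20$ and let $h$ be a GFF on $B_R$ with mean $f$. The law of $h|_{B_8}$ has a density $D_f$ with respect to its law under $\p_*$. This density is a function of $h|_\CA$, and $\E_*[D_f^q]\le C(q,M)$ for all $q\ge1$ whenever $N(f)\le M$.
\end{lemma}
\begin{proof}
We may assume that $|f(0)|\le\pi\chi$. Let $\omega$ be smooth, equal to $1$ on $B_9$, and supported in $B_{10}$. Adding $\omega f$ to a zero-boundary GFF weights its law by
\begin{equation}\label{e:cm}
 \exp\big((h,\omega f)_\nabla-\tfrac12\|\omega f\|_\nabla^2\big),
\end{equation}
whose $q$th moment is bounded in terms of $q$ and $M$. It therefore suffices to show that $D_0$ is bounded, and by scaling we may take $R=20$. On $B_{20}$, the law $\p_*$ is a mixture of the laws $\p_g$ over a centered random harmonic function $g$ with $\E\|\omega g\|^2_\nabla<\infty$. Jensen's inequality applied to \eqref{e:cm} gives $1/D_0\ge\exp(-\frac12\E\|\omega g\|_\nabla^2)$. Finally, all of these fields have the same conditional law in $B_8$ given their restriction to $\CA$, so $D_f$ is a function of this restriction.
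\end{proof}

\subsection{Estimates for conformal maps}

We write $\CR(z,Q)$ for the conformal radius of a simply connected domain $Q$ seen from $z$. By \emph{disk coordinates} for $(Q,z)$ we mean a conformal map $Q\to\D$ taking $z$ to $0$. Suppose that a closed set $\Lambda\supseteq\partial Q$ lies at distance $e^{-X}$ from $0$ in disk coordinates. The Koebe one-quarter and growth theorems \cite[Section~3.2]{Law} give a universal constant $C$ with
\begin{equation}\label{e:koebe}
 \Big|\log\frac{\CR(z,Q)}{\dist(z,\Lambda)}-X\Big|\le Ce^{-X}.
\end{equation}

\subsection{Imaginary geometry review}

Let $\eta_a^x$ denote the flow line with angle $a$ from $x$. We use the following standard facts.

\begin{enumerate}[(F1)]
\item \emph{Laws} (\cite[Theorems~1.1--1.3]{IG1}, \cite[Theorem~1.1]{IG4}, \cite[Lemmas~2.1, 2.3, 2.5]{MW}). Under $\p_*$, $\eta^x_a$ is a whole-plane $\SLE_\kappa(2-\kappa)$. In $\h$, a flow line from a boundary point is an $\SLE_\kappa(\underline\rho)$. The cumulative weight $\rho$ of a boundary interval is defined by $h+a\chi=-\lambda(1+\rho)$ to the left of the tip and by $h+a\chi=\lambda(1+\rho)$ to the right; the two sides of the curve itself have weight $0$. The curve avoids the interval if $\rho\ge\frac\kappa2-2$, can bounce off it if $-2<\rho<\frac\kappa2-2$, and stops upon hitting it if $\rho\le-2$. If the weights next to the starting point exceed $-2$, then with positive probability the curve follows any given simple curve as closely as we like. If the given curve ends on an interval with $\frac\kappa2-4<\rho<\frac\kappa2-2$, we may also require it to hit that interval.

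\item \emph{Locality} (\cite{IG1,IG4}). Flow lines are preserved by the change of coordinates $h\mapsto h\circ\varphi-\chi\arg\varphi'$. A flow line stopped upon leaving an open set is determined by the field in that set. Suppose that finitely many flow lines are drawn in turn, with starting points and stopping times which may depend on the earlier ones. Given these curves and the field outside of a complementary component, the field in the component is a GFF with the boundary data prescribed by the curves, and its flow lines are flow lines of $h$.

\item \emph{Interaction} (\cite[Theorem~1.5 and Section~7]{IG1}, \cite[Theorems~1.7, 1.11]{IG4}). When a flow line with angle $a$ hits the right side of one with angle $b$, it does so with an angle gap in $(-\pi,\theta_c)$ which is congruent to $b-a$ modulo $2\pi$. It crosses, merges, or bounces according to whether the gap is negative, zero, or positive. On the left side the same holds with $a-b$ in place of $b-a$. If two flow lines leave a common point with gap in $(0,\theta_c)$, they touch at points which accumulate at that point. Flow lines whose angles differ modulo $2\pi$ have no arc in common. Each component of the region between $\eta^x_\theta$ and $\eta^x_0$ is a {\bf bead}: after mapping it to $\h$ with its opening point at $0$ and its closing point at $\infty$, the boundary data is $\lambda-\theta\chi$ on $\R_-$ and $-\lambda$ on $\R_+$.

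\item \emph{Space-filling $\SLE$} (\cite[Theorem~1.16]{IG4}, \cite[Section~1.4]{DMS}). Under $\p_*$, for each $a$ there is a continuous space-filling curve $\eta'_a\colon\R\to\C$ from $\infty$ to $\infty$ with the following properties. When it visits a rational point $x$, its past and future intersect in $\eta^x_a\cup\eta^x_{a+\pi}$. For rational $x,y$, the curves $\eta_a^x$ and $\eta_a^y$ up to their merging point lie in the piece of $\eta'_a$ between $x$ and $y$. Consequently, given a compact set and $\delta>0$, there are almost surely finitely many rational points $x$ such that each flow line with angle $a$ started in the compact set merges with one of the $\eta^x_a$ before either has moved a distance $\delta$.
\end{enumerate}

\subsection{Paths and light cones}\label{ss:paths}

Fix a countable dense set of angles in $[0,\theta]$ which contains $0$ and $\theta$. A {\bf path} is a concatenation of finitely many flow line segments with these angles, each started from the tip of the previous one. As in \cite{IG1,MS}, the light cone from $I$ is the closure of the union of the paths which start from a countable dense subset of $I$ and change angle only at rational times. Under $\p_*$ we define the light cone $\LL_x$ from $x\in\C$ in the same way. It lies in the closed region between $\eta^x_\theta$ and $\eta^x_0$.

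\begin{lemma}\label{l:paths}
The following hold almost surely.
\begin{enumerate}[(i)]
\item A light cone is unchanged if we also allow changes of angle at a given countable family of stopping times.
\item If a path crosses or merges with a path of a light cone, then from that time on it lies in the light cone.
\item The part of a path after a given time agrees with a path started from a rational point, except in arbitrarily small neighborhoods of its initial point and of its changes of angle.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a flow line $\widetilde\eta$ with angle $b$ starts from or crosses a flow line $\eta$ with angle $a\ne b$ at a point $y$. At a crossing, the gap lies in $(-\pi,0)$, so its absolute value is $|a-b|$ because $\theta<\pi$. Since $|a-b|<\theta_c$, (F3) shows in both cases that the curves touch at points accumulating at $y$. A flow line with angle $b$ started from $\eta$ shortly after $y$ is trapped between the two curves, so it merges with $\widetilde\eta$ near $y$. Induction on the number of changes of angle gives (i) and (ii). For (iii), use the last assertion of (F4) for the first segment and then argue in the same way.
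\end{proof}

\section{Crossing estimates}\label{s:cross}

In this section we compare arbitrary paths near $0$ with the light cone from one point. Section~\ref{ss:scales} contains a general iteration over scales. We apply it to single flow lines in Section~\ref{ss:single} and to paths in Section~\ref{ss:net}.

Consider the paths which start from a rational point of $B_8\setminus\overline{B_7}$ and are stopped upon leaving $B_8$. Let $Y$ be the supremum of $\log^+(1/|v|)$ over the points $v$ on these paths. Define $Y^a$ in the same way using only flow lines with angle $a$. These variables are determined by $h|_{B_8}$. By Lemma~\ref{l:paths}(iii), if any path from outside of $B_8$ enters $B_\epsilon$ with $\epsilon<1$, then $Y>\log(1/\epsilon)$, and similarly for $Y^a$. Put $X_*=\log^+(1/\dist(0,\LL_1))$. The main result of the section is as follows.

\begin{proposition}\label{p:cross}
\begin{enumerate}[(i)]
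\item For each $\beta<1-\frac\kappa8$ and each angle $a$, $\E_f[e^{\beta Y^a}]\lesssim N(f)$.
\item For each $p_0<1$ we have, uniformly in $p\in[0,p_0]$, $n\ge1$, and $f$,
\[ \E_f[e^{p(Y\wedge n)}]\lesssim N(f)\,\E_*[e^{p(X_*\wedge n)}]. \]
\item For each $m\ge1$ there is a finite set $\CS\subseteq B_6\setminus B_5$ such that, off an event of $\p_*$-probability $O(10^{-mn})$, the following holds for all $\epsilon\le20^{-n}$. If $Y>\log(1/\epsilon)$, then $\LL_x$ meets $B_\epsilon$ for some $x\in\bigcup_{0\le k<n}20^{-k}\CS$.
\end{enumerate}
\end{proposition}

\subsection{Iterating over scales}\label{ss:scales}

\begin{lemma}\label{l:scales}
Let $(E_j)$ be increasing events which are determined by $h|_\CA$ and satisfy $\p_*[E_j]\to1$.
\begin{enumerate}[(i)]
\item For each $m\ge1$ there exists $j$ such that the $\p_*$-probability that $E_j$ fails for all of the fields $h(20^{-k}\,\cdot)$, $0\le k<n$, is $O(10^{-mn})$.
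\item For each $p_0<1$ there exist $j$ and $C$ such that for all $p\in[0,p_0]$, $n$, and $f$,
\[ \E_f[e^{p(Y\wedge n)}]\le CN(f)\,\E_*[e^{p(Y\wedge n)};E_j]. \]
The same is true with $Y^a$ in place of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $m\ge1$ and $r\le\frac1{20}$. Under $\p_f$ and given $h$ outside of $B_{20r}$, the field $h(r\,\cdot)$ has law $\p_{f_r}$. Here $N(f_r)\le rN(f)+\Xi$, where $\Xi$ has all moments and its law does not depend on $f$. We claim that there exist $j$ and $C$ such that the events $E(f)=E_j\cap\{D_f\le C\}$ satisfy
\begin{equation}\label{e:drift}
 \E_f[N(f_r)^m;E(f)^c]\le(2r)^mN(f)^m\quad\text{for all } f.
\end{equation}
If $N(f)\ge\|\Xi\|_m/r$, this is Minkowski's inequality. For the remaining $f$, Lemma~\ref{l:rn} shows that $\p_f[E(f)^c]\to0$ uniformly as $j,C\to\infty$, and \eqref{e:drift} follows from the Cauchy--Schwarz inequality.

The event $E(f)$ is determined by $h$ outside of $B_{20r}$. Iterating \eqref{e:drift} with $r=\frac1{20}$ therefore gives (i). For (ii), take $m=1$ and choose $r$ with $2r^{1-p_0}\le\frac12$. Let $A=\sup_f\E_f[e^{p(Y\wedge n)}]/N(f)$, which is at most $e^n$. The variable $Y$ is at most $\log(1/r)$ plus the corresponding variable for $h(r\,\cdot)$. Splitting according to $E(f)$, we get
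\[ \E_f[e^{p(Y\wedge n)}]\le C\,\E_*[e^{p(Y\wedge n)};E_j]+r^{-p}A\cdot2rN(f). \]
Hence $A\le C\,\E_*[e^{p(Y\wedge n)};E_j]+A/2$. The proof for $Y^a$ is the same.
\end{proof}

\subsection{Single flow lines}\label{ss:single}

\begin{lemma}\label{l:exc}
Fix $0<\beta<1-\frac\kappa8$. Under $\p_*$, let $\eta$ be a flow line started outside of $B_5$, let $\tau$ be a stopping time with $|\eta(\tau)|=2$, and let $\tau'$ be the next time that $\eta$ hits $\partial B_3$. Then
\[ \E_*\big[\dist(0,\eta([0,\tau']))^{-\beta}\,\big|\,\eta|_{[0,\tau]}\big]\lesssim\dist(0,\eta([0,\tau]))^{-\beta}. \]
\end{lemma}
\begin{proof}
Once $\eta$ has disconnected $0$ from $\infty$, its distance to $0$ no longer changes. We may therefore assume that $0$ and $\infty$ lie in the same component $D$ of the complement of $\eta([0,\tau])$ in the sphere. View $\eta|_{[\tau,\tau']}$, stopped if it disconnects these points, as a radial Loewner chain in $D$ targeted at $0$. Let $e^{iW}$ be its driving function and $T$ its duration. The conformal radius at $0$ is comparable to the distance from $0$ to the curve, as one sees by sending $\eta(0)$ to $\infty$ with a M\"obius map. So it suffices to show that $\E[e^{\beta T}]\lesssim1$.

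Let $[V,V+\ell]\subseteq[W,W+2\pi]$ be the arc which corresponds to $\partial D$ at time $t$, and put $\psi=(V-W)/2$ and $S=\sin\psi$. The Loewner equation gives $\dot\ell=\cot(\psi+\ell/2)-\cot\psi$. Hence
\begin{equation}\label{e:ell}
 \ell\le2\pi e^{-t/2},\qquad \dot\ell\le-\frac{\ell}{2(S+\ell)^2},\qquad\text{and}\qquad |\dot\ell|\lesssim\frac\ell{S^2}\ \text{ if } S\ge\ell .
\end{equation}
By (F1) and \cite[Theorem~3]{SW}, the chain is a radial $\SLE_\kappa(2-\kappa,2\kappa-8)$. Its first force point lies on the above arc and its second is the interior point $\infty$. The image of the latter is within distance $O(\ell)$ of the arc. Indeed, a crosscut of $D$ contained in $\partial B_4$ separates $\infty$ from $0$. A Brownian motion started on this crosscut hits $\eta([0,\tau])$ before $B_3$ with probability bounded from below. A Brownian motion from $0$ thus reaches the crosscut with probability $O(\ell)$, so the image of the crosscut has diameter $O(\ell)$.

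The two weights sum to $\kappa-6$. Consequently, if $C_1$ is large and $S\ge C_1\ell$, then $\psi$ evolves according to the generator
\[ \mathcal L=\frac\kappa8\partial_\psi^2+\frac{\kappa-4}4\cot\psi\,\partial_\psi \]
with an additional drift which is $O(\ell/S^2)$. A direct calculation gives
\[ \mathcal LS^{8/\kappa-1}=-\Big(1-\frac\kappa8\Big)S^{8/\kappa-1}\quad\text{and}\quad
 \mathcal LS=-\frac{4-\kappa}4\,\frac{\cos^2\psi}S-\frac\kappa8S. \]
So for small $c_1,c_2>0$, the function $k=S^{8/\kappa-1}+c_1S$ satisfies $(\mathcal L+\beta)k\le-2c_2/S$. We also have $k\lesssim S$, $|k'|\lesssim1$, and $|k''|\lesssim1/S$. Let $\omega\ge0$ be smooth, equal to $0$ on $[0,1]$, and equal to $1$ on $[2,\infty)$. Set
\[ F=k(\psi)\,\omega\big(S/(C_1\ell)\big)+C_2\ell. \]
Consider the drift of the first summand plus $\beta$ times that summand. If $S\ge2C_1\ell$, it is at most $-c_2$ provided $C_1$ is large. If $S\le2C_1\ell$, it is $O(1/\ell)$, while $\dot\ell\le-c/\ell$ by \eqref{e:ell}. Thus for large $C_2$, the drift of $e^{\beta t}F$ is always at most $e^{\beta t}(-c_2+\beta C_2\ell)$. By \eqref{e:ell}, this is at most $-c_2e^{\beta t}/2$ after a deterministic time $t_0$. Since $F$ is non-negative and bounded, optional stopping gives $\E\int_{t_0}^{T\vee t_0}e^{\beta t}dt\lesssim1$.
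\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cross}(i)]
Enumerate the rational points of $B_6\setminus\overline{B_5}$ as $(x_i)$, and stop flow lines upon leaving $\CA$. Let $E_j$ be the event that both of the following hold. First, every flow line with angle $a$ which crosses $B_7\setminus B_4$ merges during the crossing with some $\eta_a^{x_i}$, $i\le j$. Second, any family of crossings of $B_3\setminus B_2$ by flow lines with angle $a$, no two of which merge, has at most $j$ members. By (F4) and the continuity of flow lines, $\p_*[E_j]\to1$.

On $E_j$, every point which contributes to $Y^a$ lies on one of the first $j$ excursions from $\partial B_2$ to $\partial B_3$ of one of the complete flow lines $\eta_a^{x_i}$, $i\le j$. Applying Lemma~\ref{l:exc} $j$ times to each of them gives $\E_*[e^{\beta Y^a};E_j]<\infty$. Now use Lemma~\ref{l:scales}(ii) and let $n\to\infty$.
\end{proof}

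\subsection{Nets of flow lines}\label{ss:net}

\begin{lemma}\label{l:net}
Almost surely, there is a closed curve in $B_7\setminus\overline{B_4}$ which winds once around $0$ and consists of finitely many initial segments of flow lines with angle $0$ or $\theta$ started from rational points of $B_6\setminus\overline{B_5}$.
\end{lemma}
\begin{proof}
Call a point $y$ \emph{regular} if there are $a\in\{0,\theta\}$ and a disk about $y$ such that, for any two rational points $x,x'$ of the disk, $\eta_a^x$ and $\eta_a^{x'}$ merge before either moves a distance $\frac12$. The regular points form an open set. By (F4), $y$ is regular if either $\eta_0'$ or $\eta'_\theta$ visits it only once.

If $\eta_a'$ visits $y$ twice, then it visits a rational point $x$ in between, and so $y\in\eta_a^x\cup\eta^x_{a+\pi}$. The irregular points are therefore contained in countably many intersections of a flow line with angle in $\{0,\pi\}$ and a flow line with angle in $\{\theta,\theta+\pi\}$. Each of these intersections is closed and, by (F3), totally disconnected. By the Baire category theorem, their union contains no non-trivial continuum.

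In particular, the closed set of irregular points does not connect $\partial B_5$ to $\partial B_6$. Hence some loop of regular points in $B_6\setminus\overline{B_5}$ winds once around $0$. Cover it by finitely many of the disks above. Choose rational points along the loop so that consecutive ones are close together and lie in a common disk. Joining each consecutive pair by its two merging flow lines gives the required curve.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cross}(ii) and (iii)]
Let $E_j$ be the event that a curve as in Lemma~\ref{l:net} can be made from the points $x_1,\dots,x_j$. A path from $\partial B_7$ to $\partial B_4$ must cross or merge with one of the flow lines which form the curve. Otherwise it would only bounce off them, and a small perturbation would make it disjoint from the curve, although the curve has different winding numbers about its two endpoints. By Lemma~\ref{l:paths}(ii), the rest of the path lies in some $\LL_{x_i}$ with $i\le j$.

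Part (iii) is now Lemma~\ref{l:scales}(i). By invariance under similarities, we also have $\E_*[e^{p(Y\wedge n)};E_j]\le j\,\E_*[e^{p(X_*\wedge n)}]$. Thus (ii) follows from Lemma~\ref{l:scales}(ii).
\end{proof}

\section{One point estimate}\label{s:one}

We now prove a sharp one point estimate in a family of domains which is stable under exploration of the light cone. Section~\ref{ss:quad} describes how these domains are cut. In Section~\ref{ss:regen} we construct the regeneration, and in Section~\ref{ss:renew} we solve the resulting renewal equation.

A {\bf quadrilateral} is a simply connected domain $Q$ carrying a GFF whose boundary data, after a change of coordinates to $\h$, is
\begin{equation}\label{e:quad}
 \lambda\ \text{on}\ (-\infty,x_L),\quad \lambda-\theta\chi\ \text{on}\ (x_L,0),\quad
 -\lambda\ \text{on}\ (0,x_R),\quad -\lambda-\theta\chi\ \text{on}\ (x_R,\infty)
\end{equation}
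for some $-\infty\le x_L\le0\le x_R\le\infty$. Going from the opening point $0$ to the closing point $\infty$, the left side is thus a flow line with angle $\theta$ followed by one with angle $0$. The right side has these angles in the opposite order. We call $(x_L,0)$ and $(0,x_R)$ the {\bf active} arcs and the other two arcs {\bf passive}. Paths can start from the active arcs, and they stop upon hitting the passive ones. A bead is a quadrilateral without passive arcs.

Let $\LL(Q)$ be the union of $\partial Q$ and the light cone from the active arcs. A {\bf state} $s$ is the conformal type of a pair $(Q,z)$ with $z\in Q$. Let $e^{-X_s}$ be the distance from $0$ to $\LL(Q)$ in disk coordinates. We fix exponents with
\[ 2-d<p_0<\beta<1-\tfrac\kappa8. \]

\begin{proposition}\label{p:one}
There exist $\alpha\in(0,2-d]$, $\xi_0\in(0,p_0-\alpha)$, and a bounded function $g\ge0$ of the state, which is positive for beads, such that
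\[ \p[\dist(z,\LL(Q))<\epsilon]=g(s)\Big(\frac\epsilon{\CR(z,Q)}\Big)^\alpha+O\bigg(\Big(\frac\epsilon{\CR(z,Q)}\Big)^{\alpha+\xi_0}\bigg) \]
uniformly in $(Q,z)$ and $\epsilon>0$. Moreover, $\E_f[e^{pY}]\lesssim N(f)$ for each $p<\alpha$.
\end{proposition}

\subsection{Cutting quadrilaterals}\label{ss:quad}

A {\bf cut} is a flow line with angle $0$ from a point of the left active arc, or with angle $\theta$ from a point of the right active arc, run until it stops.

\begin{lemma}\label{l:cut}
Given a cut $\eta$, every component $Q'$ of $Q\setminus\eta$ is a quadrilateral, and $\LL(Q)\cap\overline{Q'}=\LL(Q')$. Similarly, $\LL_x\cap\overline P=\LL(P)$ for each bead $P$ between $\eta^x_\theta$ and $\eta^x_0$.
\end{lemma}
\begin{proof}
Suppose that $\eta$ has angle $0$ and starts from $x\in(x_L,0)$; the other case is the mirror image. By \eqref{e:quad}, the weights are $u-2$ on $(x_L,x)$, $-u>\frac\kappa2-2$ on $(x,0)$, and at most $-2$ elsewhere. So $\eta$ bounces along $(x_L,x)$, avoids $(x,0)$, and stops upon hitting any other arc. The components cut off by its bounces are beads.

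There are two further components, and both have the endpoint of $\eta$ as a corner. For the one to the right of $\eta$, the left side consists of $(x,0)$ followed by arcs with angle $0$, and the right side is an initial part of the right side of $Q$. For the one to the left of $\eta$, the left side is part of the left side of $Q$, and the right side is part of $\eta$, possibly followed by a final part of the right side of $Q$. By (F2), the boundary data has the form \eqref{e:quad} in each case.

The active arcs of $Q'$ lie on $\eta$ or on the active arcs of $Q$, so $\LL(Q')\subseteq\LL(Q)$ by Lemma~\ref{l:paths}. Conversely, by (F3) a path can enter $Q'$ only from the closure of an active arc. By Lemma~\ref{l:paths}, it then lies in $\LL(Q')$ until it leaves $Q'$. The same argument applies to $\LL_x$.
\end{proof}

After a cut, we always pass to the component which contains $z$. In disk coordinates rescaled to $B_{20}$, the field of a quadrilateral has law $\p_f$ with $N(f)\lesssim1$. Suppose that $Q'$ is obtained from $Q$ by a finite sequence of cuts, all but the last of which avoid $B_{1/2}$ in the disk coordinates of $(Q,z)$. Then $\log(\CR(z,Q)/\CR(z,Q'))\le (Y^0\vee Y^\theta)+C$. By Proposition~\ref{p:cross}(i),
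\begin{equation}\label{e:drop}
 \E\big[(\CR(z,Q)/\CR(z,Q'))^\beta\big]\lesssim1
\end{equation}
uniformly in the state, where the expectation is taken on the event that $Q'$ is defined.

Call a state {\bf $\delta$-good} if one of the active arcs has harmonic measure at least $\delta$ seen from $z$.

\begin{lemma}\label{l:shield}
For each $t>0$, $\p[X_s\ge t]\to0$ as $\delta\to0$, uniformly over the states $s$ which are not $\delta$-good.
\end{lemma}
\begin{proof}
Map $Q$ to $\h$ with $z$ at $i$ and the opening point at $0$. The active arcs lie within distance $O(\delta)$ of $0$, and the only other marked point is the closing point. For one of the two radii $r=\delta^{1/3}$ and $r=\delta^{2/3}$, the modulus of the closing point is not within a factor $\delta^{-1/7}$ of $r$. Rescale by $1/r$. By \eqref{e:cm}, on any fixed half-annulus about $0$ the field is within total variation distance $o(1)$ of a GFF on $\h$ whose boundary values on $(\R_-,\R_+)$ are one of
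\[ (\lambda,\,-\lambda-\theta\chi),\qquad(-\lambda-\theta\chi+2\pi\chi,\,-\lambda-\theta\chi),\qquad(\lambda,\,\lambda-2\pi\chi). \]

Consider one of these three fields. Let $\eta^+$ be its flow line from $1$ with angle $\theta+\pi$, and let $\eta^-$ be its flow line from $-1$ with angle $-\pi$. The values of $h+a\chi$ at the starting points belong to $\{\pm(\lambda-\pi\chi),\pm(\lambda-(\pi-\theta)\chi)\}\subseteq(-\lambda,\lambda)$, so both curves can start. For $\eta^-$, the right side of $\eta^+$ has weight $\kappa-4-u\in(\frac\kappa2-4,\frac\kappa2-2)$. By (F1), with positive probability $\eta^+$ follows the unit circle to a point near $i$, and then $\eta^-$ passes over its tip and hits its right side, all within $\{\frac12<|v|<2\}$. The two curves meet with gap $\theta$ and form a barrier between $0$ and $\infty$. The outside of the barrier is to the left of $\eta^-$ and to the right of $\eta^+$.

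By (F3), a flow line with angle in $[0,\theta]$ can cross $\eta^-$ only from left to right and $\eta^+$ only from right to left. Nor can it escape through their meeting point. Indeed, when the two curves are continued they touch at points accumulating there, and a flow line which runs between them through such a point must have angle in $[\pi,\pi+\theta]$ modulo $2\pi$. So no path crosses the barrier outwards.

By scale invariance and tail triviality, the probability that $\{1/R<|v|<R\}$ contains a rescaled barrier of this kind tends to $1$ as $R\to\infty$. Returning to the original scale, with probability $1-o(1)$ all of the paths from the active arcs stay within distance $o(1)$ of $0$.
\end{proof}

The {\bf standard cut} starts from the harmonic midpoint, seen from $z$, of the active arc with the larger harmonic measure.

\begin{lemma}\label{l:exhaust}
Let $Q_n$ be the quadrilateral obtained after $n$ standard cuts. Almost surely, $\dist(z,\partial Q_n)\downarrow\dist(z,\LL(Q))$.
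\end{lemma}
\begin{proof}
Since $\partial Q_n\subseteq\LL(Q)$, we may work on the event that the limit $r$ is positive. If the state is $\delta$-good, choose coordinates in which $z=i$, the cut starts from $0$, and the active arc contains $[-\delta,\delta]$. The boundary data is bounded, and it is constant on $[-\delta,\delta]$. By (F1) and \eqref{e:cm} with a cutoff around $[0,i]$, the cut halves the conformal radius with probability at least $c(\delta)>0$. By the conditional Borel--Cantelli lemma, for every $\delta$ only finitely many of the states are $\delta$-good.

Lemmas~\ref{l:cut} and~\ref{l:shield} and the Schwarz lemma now show that for each rational $r'<r$, the conditional probability that $\LL(Q)$ meets $B(z,r')$ given the first $n$ cuts tends to $0$. Hence $\LL(Q)$ almost surely does not meet $B(z,r)$.
\end{proof}

In particular, $X_s$ depends only on the flow lines with angles $0$ and $\theta$. Its law is therefore invariant under the reflection which exchanges left with right and $0$ with $\theta$. We identify each state with its mirror image.

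\subsection{Regeneration}\label{ss:regen}

Using \eqref{e:drop}, Lemma~\ref{l:shield}, and H\"older's inequality, fix $\delta\in(0,\frac12)$ with the following property. If the state is not $\delta$-good and standard cuts are made until one of them meets $B_{1/2}$ in the initial disk coordinates, then the resulting quadrilateral $Q'$ satisfies
\begin{equation}\label{e:bad}
 \E\big[(\CR(z,Q)/\CR(z,Q'))^{p_0};\ \text{some cut meets }B_{1/2}\big]\le\tfrac12 .
\end{equation}
From now on, \emph{good} means $\delta$-good. The state of a bead $(P,w)$ is given by the harmonic measure $\phi\in(0,1)$ of its left side seen from $w$. Let $\Omega=B(i,\delta/10)$.

\begin{lemma}\label{l:attempt}
There exist $c_0>0$ and a law $\nu$ on pairs $(P,w)$ with $w\in P\subseteq\Omega$ such that the following is true. From any good state one can make an {\bf attempt}, which consists of at most two cuts and some independent randomization, and which succeeds with probability $c_0$. On success, the new quadrilateral is a bead, and after a conformal map $Q\to\h$ this bead and the marked point have law $\nu$.

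Under $\nu$, the law of $\phi$ is equivalent to Lebesgue measure. Moreover, $\phi$ and $\sigma_0=\log(\CR(w,\h)/\CR(w,P))$ have a joint density.
\end{lemma}
\begin{proof}
By reflection, we may assume that the right active arc has harmonic measure at least $\delta$. Map $Q$ to $\h$ so that $z$ goes to $i$ and this arc contains $[-\delta,\delta]$. Pick $w$ uniformly in $\Omega$ and apply $v\mapsto v\im w+\re w$. The marked point is now $w$. The boundary data is bounded by a constant and equals $-\lambda$ on $[-\frac34\delta,\frac34\delta]$.

Let $\eta$ be the cut with angle $\theta$ from $0$. If $\eta$ reaches $B(i,\delta/20)$ before leaving $\Omega\cup\{|\re v|<\delta/4,\ \im v<1\}$, say at $y$, let $\widetilde\eta$ be the cut with angle $0$ from $y$. Let $\Gamma$ be the pair formed by $\eta$ and $\widetilde\eta$, each stopped upon leaving $\Omega$ after $y$. If there is no such $y$, let $\Gamma$ be empty.

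Let $D(\Gamma)$ be the density of the law of $\Gamma$ given $w$ with respect to its law for the GFF with constant boundary data $-\lambda$. It is the conditional expectation given $\Gamma$ of a weight of the form \eqref{e:cm}. Here $f$ is harmonic, is bounded by a constant, and vanishes on $[-\frac34\delta,\frac34\delta]$, while $\omega$ is a fixed cutoff whose support meets $\R$ only in $(-\frac\delta2,\frac\delta2)$. By Schwarz reflection, the functions $\omega f$ form a bounded family in every $C^k$. The infimum of \eqref{e:cm} over this family is therefore almost surely positive. So $D\ge D_*>0$ for a function $D_*$ of $\Gamma$ which depends neither on the state nor on $w$.

We declare success if $w$ lies in a bead $P$ enclosed by the two curves of $\Gamma$ and an independent uniform variable on $[0,1]$ is less than $D_*/D$. The law of $(\Gamma,w)$ restricted to success does not depend on the state. Its mass $c_0$ is positive by (F1) and (F3). The completed cuts do not enter $P$. Success is decided by the cuts and the independent variables, so (F2) applies to the new quadrilateral whether or not the attempt succeeds.

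Under $\nu$ and given $P$, the point $w$ is uniform in $P$. The function $\phi$ is harmonic and maps $P$ onto $(0,1)$, which proves the statement about its law. The map $w\mapsto(\phi,\sigma_0)$ is real analytic, and $\sigma_0\to\infty$ along each level line of $\phi$. Its Jacobian is thus non-zero almost everywhere.
\end{proof}

For $(P,w)$ with law $\nu$, let $e^{-X_\nu}$ be the distance from $0$ to $\LL(P)$ in the disk coordinates of $(\h,w)$. Note that $P\subseteq B_{1/2}$ in these coordinates. Put
\[ \Phi(p)=\E[e^{pX_\nu}]\quad\text{and}\quad\alpha=\sup\{p\ge0:\Phi(p)<\infty\}. \]
The next lemma is the Harnack-type inequality mentioned in the introduction.

\begin{lemma}\label{l:harnack}
Uniformly in $p\in[0,p_0]$, $s$, and $f$,
\[ \E[e^{pX_s}]\lesssim\Phi(p)\quad\text{and}\quad\E_f[e^{pY}]\lesssim N(f)\Phi(p). \]
Moreover, $\alpha\le2-d$.
\end{lemma}
\begin{proof}
Fix $n$, and let $F(s)=\E[e^{p(X_s\wedge n)}]$ and $F^*=\sup_sF(s)$. Under $\p_*$, let $r$ be the distance from $0$ to $\eta_0^1\cup\eta_\theta^1$. By Proposition~\ref{p:cross}(i) and scaling, $\E_*[r^{-p_0}]<\infty$. Define a finite measure by
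\[ m(d\phi)=\E_*[r^{-p_0};\ 0\text{ lies in a bead between }\eta^1_\theta,\eta_0^1\text{ with state in }d\phi]. \]
It is absolutely continuous. Indeed, given a Lebesgue null set, the points whose state belongs to it have zero area. By invariance under similarities, all points other than $1$ have the same probability of being such a point, so this probability is zero.

By Proposition~\ref{p:cross}(ii), Lemma~\ref{l:cut}, and \eqref{e:koebe},
\begin{equation}\label{e:har}
 F^*\lesssim\E_*[e^{p(X_*\wedge n)}]\lesssim1+\int F\,dm .
\end{equation}
Let $m_\nu$ be the law of $\phi$ under $\nu$. Then $m\ll m_\nu$, and the Schwarz lemma gives $\int F\,dm_\nu\le\Phi(p)$. So for every $M$,
\[ \int F\,dm\le M\Phi(p)+F^*\,m(\{dm/dm_\nu>M\}). \]
For $M$ large, independently of $p$ and $n$, the last term can be absorbed into the left side of \eqref{e:har}. Thus all three expressions in \eqref{e:har} are $O(\Phi(p))$. We obtain both bounds by using Proposition~\ref{p:cross}(ii) again and letting $n\to\infty$.

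If $p\le p_0$ and $\Phi(p)<\infty$, then $\p[\dist(z,\LL)<\epsilon]\lesssim\epsilon^p$ locally uniformly in $z\in\h$. This gives $\dim_{\mathcal H}\LL\le2-p$, and so $p\le2-d$ by \eqref{e:miller}.
\end{proof}

\subsection{Proof of the one point estimate}\label{ss:renew}

We explore a quadrilateral towards $z$ in {\bf steps}, each of which has two parts.
\begin{enumerate}[(a)]
\item If the state is good, make an attempt, and stop if it succeeds.
\item Take disk coordinates for the current quadrilateral and make standard cuts until one of them meets $B_{1/2}$. If this never happens, we say that the exploration \emph{dies}.
\end{enumerate}
On success, let $\sigma$ be the total decrease of $\log\CR$ before the successful attempt, and put $R_s(p)=\E_s[e^{p\sigma};\text{success}]$. We also allow $s=\nu$. This means that the exploration starts in a bead $(P,w)$ with law $\nu$ and that $\sigma_0$ is included in $\sigma$. Note that $\E[e^{p_0\sigma_0}]<\infty$ by \eqref{e:drop}.

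On success, Lemmas~\ref{l:cut} and~\ref{l:attempt} together with \eqref{e:koebe} give
\begin{equation}\label{e:split}
 |X_s-\sigma-X'|\le Ce^{-X'},
\end{equation}
where, given success and $\sigma$, the variable $X'$ has the law of $X_\nu$.

\begin{lemma}\label{l:gap}
There exists $p_1\in(\alpha,p_0)$ such that $R_s(p_1)$ and $\E_s[e^{p_1X_s};\text{no success}]$ are bounded uniformly in $s$, including $s=\nu$.
\end{lemma}
\begin{proof}
It suffices to treat deterministic states. Let $\Delta$ be the decrease of $\log\CR$ during one step and let $s'$ be the next state. Define
\[ \CK_pF(s)=\E_s[e^{p\Delta}F(s');\ \text{neither success nor death}], \]
so that $R_s(p)=c_0\sum_{k\ge0}\CK_p^k\one_{\rm good}(s)$. By \eqref{e:drop} and \eqref{e:bad},
\begin{equation}\label{e:kernel}
 \CK_p1\le C\one_{\rm good}+\tfrac12\quad\text{for}\quad 0\le p\le p_0 .
\end{equation}
For $0\le p<\alpha$, \eqref{e:split} and Lemma~\ref{l:harnack} give $R_s(p)\Phi(p)\lesssim\E[e^{pX_s}]\lesssim\Phi(p)$. Letting $p\uparrow\alpha$, we find that $\sup_sR_s(\alpha)<\infty$. (This is trivial if $\alpha=0$.) By \eqref{e:kernel},
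\[ \sum_{k\le n}\CK_\alpha^k1(s)\le1+\frac C{c_0}R_s(\alpha)+\frac12\sum_{k\le n}\CK_\alpha^k1(s). \]
Hence $U=\sum_k\CK_\alpha^k1$ is bounded by a constant $M$. Since $\CK_\alpha U=U-1\le(1-1/M)U$, we get $\CK_\alpha^k1\le M(1-1/M)^k$. We also have $\CK_{p_0}^k1\le C^k$. By H\"older's inequality, $\CK^k_{p_1}1$ decays geometrically, uniformly in the state, when $p_1>\alpha$ is close to $\alpha$.

This bounds $R_s(p_1)$ and shows that the exploration ends in success or death. On death, Lemma~\ref{l:exhaust} and \eqref{e:koebe} show that $X_s$ is at most a constant plus the decrease of $\log\CR$ before the last part (b). The second bound therefore follows from \eqref{e:drop}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:one}]
We first check that $\alpha>0$. Restart the exploration after every success. If $R_\nu(0)=1$, then there are infinitely many successes and $X_\nu=\infty$ almost surely. The light cone in a bead would then have positive area. Since $\LL$ contains light cones of beads, this contradicts \eqref{e:miller}. So $R_\nu(p)<1$ for small $p>0$. Summing over the number of successes and using Lemma~\ref{l:gap} gives $\Phi(p)\lesssim\sum_kR_\nu(p)^k<\infty$.

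For complex $p$ with $0<\re p<\alpha$, we have
\begin{equation}\label{e:renewal}
 \E[e^{pX_s}]=Z_s(p)+R_s(p)\Phi(p),
\end{equation}
where
\[ Z_s(p)=\E_s[e^{pX_s};\text{no success}]+\E_s[e^{pX_s}-e^{p(\sigma+X')};\text{success}]. \]
By \eqref{e:split}, the second integrand is $O(|p|e^{\sigma\re p}e^{(\re p-1)X'})$. Since $p_1<1$, Lemma~\ref{l:gap} shows that $R_s$ and $Z_s$ are analytic in $0<\re p<p_1$. In this strip $|R_s|\lesssim1$ and $|Z_s|\lesssim1+|p|$, uniformly in $s$.

Taking $s=\nu$ gives $\Phi=Z_\nu/(1-R_\nu)$. The Laplace transform of a positive measure is singular at its abscissa of convergence, so $R_\nu(\alpha)=1$. As $R_\nu'(\alpha)>0$, the singularity is a simple pole, and $\Phi(p)\sim c/(\alpha-p)$ with $c>0$. By Lemma~\ref{l:attempt}, the conditional law of $\sigma_0$ given $\phi$ is absolutely continuous. Hence $R_\nu$ is the transform of an absolutely continuous measure. It follows that $|R_\nu(p)|<1$ if $0<\re p\le\alpha$ and $p\ne\alpha$, and that $R_\nu(p)\to0$ uniformly in the strip as $|\im p|\to\infty$. So there exists $p_2\in(\alpha,p_1)$ such that \eqref{e:renewal} extends meromorphically to $0<\re p\le p_2$, has at most a simple pole at $\alpha$ and no others, and is $O(|p|)$ at infinity uniformly in $s$. Put $g(s)=cR_s(\alpha)/\alpha$. Beads are good, so $g\ge cc_0/\alpha$ for beads.

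Given $b\in(0,1]$, choose a smooth $\omega$ with $\one_{[b,\infty)}\le\omega\le\one_{(0,\infty)}$ by rescaling a fixed function. Its transform $\widehat\omega(p)=\int\omega(x)e^{-px}dx$ satisfies $|\widehat\omega(p)|\lesssim b^{-2}|p|^{-3}$ and $\alpha\widehat\omega(\alpha)=1+O(b)$. Moving the contour to $\re p=p_2$ gives
\begin{align*}
 \E[\omega(X_s-t)]&=\frac1{2\pi i}\int_{\re p=\alpha/2}\widehat\omega(p)e^{-pt}\E[e^{pX_s}]\,dp\\
 &=g(s)e^{-\alpha t}(1+O(b))+O(b^{-2}e^{-p_2t}).
\end{align*}
Now $\E[\omega(X_s-t)]\le\p[X_s>t]\le\E[\omega(X_s-t+b)]$. Taking $\xi_0=(p_2-\alpha)/3$ and $b=e^{-\xi_0t}$ yields
\[ \p[X_s>t]=g(s)e^{-\alpha t}+O(e^{-(\alpha+\xi_0)t})\quad\text{for}\quad t\ge0 . \]
By \eqref{e:koebe}, this is the stated estimate when $\epsilon/\CR(z,Q)$ is small, and otherwise the estimate is trivial. The bound on $Y$ is contained in Lemma~\ref{l:harnack}.
\end{proof}

\section{Minkowski content}\label{s:content}

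We now return to the light cone $\LL$ of Theorem~\ref{t:main}. In Section~\ref{ss:local} we show that when a path comes close to a point, it is very likely that a small bead surrounds the point. This decouples distinct points and gives the second moment estimate of Section~\ref{ss:second}. We complete the proof in Section~\ref{ss:final}.

For $\epsilon'\in[\epsilon/2,\epsilon]$, let
\[ I_\epsilon(z)=\epsilon^{-\alpha}\one\{\dist(z,\LL)<\epsilon\}\quad\text{and}\quad J(z)=I_\epsilon(z)-I_{\epsilon'}(z). \]
Constants may now depend on a compact set $K\subseteq\h$ and on the boundary data, and $\epsilon$ is always small.

\begin{proposition}\label{p:second}
There exists $\xi=\xi(\kappa,\theta)>0$ such that
\[ \sup_{z\in K}|\E[J(z)]|\lesssim\epsilon^\xi\quad\text{and}\quad\iint_{K\times K}|\E[J(z)J(w)]|\,dz\,dw\lesssim\epsilon^\xi . \]
Moreover, for every $\xi'>0$ and all $z,w\in K$,
\begin{equation}\label{e:two}
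 \E[I_\epsilon(z)I_\epsilon(w)]\lesssim\epsilon^{-\xi'}|z-w|^{-\alpha}.
\end{equation}
\end{proposition}

\subsection{Localization}\label{ss:local}

We say that a random domain $P$ is a {\bf $\CG$-bead} if it is bounded by flow lines of $h$ with angles $\theta$ and $0$, the $\sigma$-algebra $\CG$ determines $P$ and the field outside of $P$, and given $\CG$ the field in $P$ is that of a bead.

\begin{lemma}\label{l:entry}
If $P\ni z$ is a $\CG$-bead with $\overline P\subseteq\h$, then $\LL\setminus\overline P$ is $\CG$-measurable and
\[ |\E[J(z)\,|\,\CG]|\lesssim\epsilon^{\xi_0}\CR(z,P)^{-\alpha-\xi_0}. \]
\end{lemma}
\begin{proof}
Say that a path \emph{enters} $P$ when it crosses or merges with a side of $P$, possibly at the opening point. By (F1), it then stays in $\overline P$ until it reaches the closing point. If some path enters $P$, then by Lemma~\ref{l:paths} all paths from the closing point belong to $\LL$. So $\LL\setminus\overline P$ is generated by the paths from $I$ and, if one of these enters $P$, by the paths from the closing point, all of them stopped upon entering $P$. By (F2), this set and the set of entry points are $\CG$-measurable.

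Let $y_L$ and $y_R$ be the infima of the entry points on the two sides, each side being ordered from the opening point. If either is the opening point, then $\LL\cap P=\LL(P)\cap P$ and we put $Q=P$. Otherwise, cut $P$ from $y_L$. Then cut from $y_R$, provided $y_R$ still lies on the boundary of the component at the opening point. A cut is omitted if its side has no entry points. Let $Q$ be the resulting component which contains $z$.

By Lemma~\ref{l:paths} and its proof, the cuts belong to $\LL$, and so do the active arcs of every component except the one at the opening point, together with the paths from these arcs. No path enters the exceptional component, because it would have to do so through an active arc. By Lemma~\ref{l:cut}, $\LL\cap Q$ is thus either $\LL(Q)\cap Q$ or empty, and $\CG$ and the cuts determine which case occurs.

Condition on $\CG$ and the cuts. The expectation of $J(z)$ is then $O(\epsilon^{\xi_0}\CR(z,Q)^{-\alpha-\xi_0})$. Indeed, if $\dist(z,\partial Q)\ge\epsilon$, then either $J(z)=0$ or the two main terms from Proposition~\ref{p:one} cancel. If $\dist(z,\partial Q)<\epsilon$, the bound follows from $|J(z)|\lesssim\epsilon^{-\alpha}$. Finally, we average over the cuts using \eqref{e:drop} and $\alpha+\xi_0<\beta$.
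\end{proof}

Under $\p_*$, the \emph{exploration from $x$} is defined as follows. Draw $\eta_0^x$ and $\eta_\theta^x$. If $0$ lies in a bead between them, perform the steps of Section~\ref{ss:renew} towards $0$, restarting after each success. The successes produce finitely many beads $P_1\supseteq\dots\supseteq P_M\ni0$. Each of them satisfies $\LL_x\cap\overline{P_n}=\LL(P_n)$.

\begin{lemma}\label{l:skip}
There exists $\xi_1>0$ such that for each $p<\alpha$ and all $\epsilon\le r_2<r_1\le|x|$,
\[ \p_*\big[\dist(0,\LL_x)<\epsilon\text{ and no $n$ has }B_{r_2}\subseteq P_n\subseteq B_{r_1}\big]\lesssim(\epsilon/|x|)^p(r_2/r_1)^{\xi_1}. \]
\end{lemma}
\begin{proof}
By scaling, take $|x|=1$. For $1\le n\le M$, let $e^{-T_n}$ be the conformal radius of the quadrilateral in which the $n$th successful attempt is made. Put $T_0=0$ and $T_{M+1}=-\log\dist(0,\LL_x)$. The Koebe theorems give $P_n\subseteq B(0,2e^{-T_n})$ and, for $n<M$, $P_n\supseteq B(0,\frac14e^{-T_{n+1}})$.

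On the event in the lemma, at most one of the $T_n$ therefore lies in the interval $[\log\frac1{r_1}+1,\log\frac1{r_2}-2]$, while $T_{M+1}>\log\frac1\epsilon$. So some increment $T_{n+1}-T_n$ is at least $b=\frac12(\log\frac{r_1}{r_2}-3)$. By Lemma~\ref{l:attempt}, each increment between two successes has conditional Laplace transform $R_\nu$ given the earlier increments. The first and last increments have bounded conditional exponential moments of order $p_1$, by Proposition~\ref{p:cross}(i), Lemma~\ref{l:gap}, and \eqref{e:koebe}. Summing over $M$ and over the position of the long increment, we obtain
\[ \E_*[e^{pT_{M+1}};\text{some increment is at least }b]\lesssim e^{-(p_1-p)b}\sum_{k\ge0}(k+1)R_\nu(p)^{(k-2)\vee0}. \]
The sum is finite because $R_\nu(p)<R_\nu(\alpha)=1$. The result follows from Markov's inequality with $\xi_1=(p_1-\alpha)/2$.
\end{proof}

\begin{lemma}\label{l:local}
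For each $b\in(0,\frac14)$ there exists $\xi_2>0$ such that the following is true under $\p_*$. For each $\epsilon$, using independent randomization, we can define a $\sigma$-algebra $\CG$, an event $H\in\CG$, and on $H$ a $\CG$-bead $P$ with $B_{\epsilon^{3b}}\subseteq P\subseteq B_{\epsilon^{2b}}$, such that
\[ \p_*[\{Y>\log(1/\epsilon)\}\setminus H]\lesssim\epsilon^{\alpha+\xi_2}. \]
\end{lemma}
\begin{proof}
Let $b_0\in(0,b)$ and $n=\lceil b_0\log_{20}(1/\epsilon)\rceil$. Apply Proposition~\ref{p:cross}(iii) with a fixed $m$ so large that $10^{-mn}\le\epsilon^2$. This gives a list of $O(n)$ points $x$, all with $|x|\ge\epsilon^{b_0}$. Run the explorations from these points with independent randomizations. Select the first $x$ in the list whose exploration produces a bead $P'$ with $B_{\epsilon^b}\subseteq P'\subseteq B_{\epsilon^{b_0}}$. Let $P$ be the first bead of this exploration which lies in $B_{\epsilon^{2b}}$. Let $H$ be the event that $x$ and $P$ exist and $P\supseteq B_{\epsilon^{3b}}$.

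The selection of $x$ is determined by the explorations stopped upon entering $B_{\epsilon^b}$. By (F2), it does not involve the field in $P$. So $P$ is a $\CG$-bead, where $\CG$ is generated by these stopped explorations, the exploration from $x$ until it finds $P$, and the field outside of $P$.

Suppose that $Y>\log(1/\epsilon)$ and that $H$ fails. If no point is selected, then off an event of probability $O(\epsilon^2)$ the event of Lemma~\ref{l:skip} occurs for some $x$ in the list with $(r_1,r_2)=(\epsilon^{b_0},\epsilon^b)$. If $x$ is selected, then a path which reaches $B_\epsilon$ must enter $P'$. Hence $\LL(P')\subseteq\LL_x$ meets $B_\epsilon$, and the event of Lemma~\ref{l:skip} occurs with $(r_1,r_2)=(\epsilon^{2b},\epsilon^{3b})$. The total probability is $O(\epsilon^2+n\epsilon^{p(1-b_0)+\xi_1(b-b_0)})$. It remains to take $b_0$ small and $p$ close to $\alpha$.
\end{proof}

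\subsection{Second moment estimate}\label{ss:second}

\begin{proof}[Proof of Proposition~\ref{p:second}]
Let $\mathcal C(z,r,\epsilon)$ be the event that $Y>\log(r/\epsilon)$ for the field $h(z+r\,\cdot)$. If $\epsilon<r$ and $B(z,20r)\subseteq\h$, then this event contains $\{\dist(z,\LL)<\epsilon\}$. By Proposition~\ref{p:one}, for each $p<\alpha$,
\begin{equation}\label{e:arm}
 \p[\mathcal C(z,r,\epsilon)\,|\,h\text{ outside of }B(z,20r)]\lesssim N(f)(\epsilon/r)^p,
\end{equation}
where $N(f)$ has Gaussian tails. We call an event negligible if its probability is smaller than every power of $\epsilon$.

We begin with \eqref{e:two}. Let $\ell=|z-w|$ and fix a small $r_0$ depending on $K$. If $100\epsilon\le\ell<r_0/2$ and $\LL$ comes within $\epsilon$ of both points, then $\mathcal C(z,r_0,2\ell)$, $\mathcal C(z,\ell/40,\epsilon)$, and $\mathcal C(w,\ell/40,\epsilon)$ all occur. Given the field outside of $B(z,\ell/2)\cup B(w,\ell/2)$, the first event is determined and the other two are independent. Off a negligible event, both values of $N(f)$ are at most $\log(1/\epsilon)$. By \eqref{e:arm}, the probability is thus $O(\ell^p(\epsilon/\ell)^{2p}\log^2(1/\epsilon))$. If $\ell<100\epsilon$ we use only $\mathcal C(z,r_0,\epsilon)$, and if $\ell\ge r_0/2$ we use only two inner events at a fixed scale. Taking $p$ close to $\alpha$ proves \eqref{e:two}.

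Now fix $b$ with $3b(\alpha+\xi_0)\le\xi_0/2$, and let $\xi_2$ be as in Lemma~\ref{l:local}. Put $r=\epsilon^\varsigma$, where $\varsigma>0$ is small. Condition on $h$ outside of $B(z,\sqrt r)$. Off a negligible event, the conditional mean $f$ of $h(z+r\,\cdot)$ satisfies $N(f)\le2$. Extend $h(z+r\,\cdot)|_{B_8}$ to a field on $\C$ by sampling from the conditional law under $\p_*$. By Lemma~\ref{l:rn}, the extended field has law $D_f\,d\p_*$. Apply Lemma~\ref{l:local} to it with $\epsilon/r$ in place of $\epsilon$. Mapping back, we obtain an event $H$ and a bead $P\subseteq B(z,r)$ with $\CR(z,P)\ge\epsilon^{\varsigma+3b}$.

Both $D_f$ and the conditional law of $h$ outside of $B(z,8r)$ given $h$ inside depend only on the field in $z+r\CA$. So $P$ is a $\CG$-bead for $h$, after adding to $\CG$ the restriction of $h$ to the complement of $B(z,r)$. By Lemma~\ref{l:entry},
\begin{equation}\label{e:onH}
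 |\E[J(z)\,|\,\CG]|\lesssim\epsilon^{\xi_0/2-\varsigma}\quad\text{on } H.
\end{equation}
By Lemma~\ref{l:rn} and H\"older's inequality, off a negligible event,
\begin{equation}\label{e:offH}
 \p[\mathcal C(z,r,\epsilon)\setminus H\,|\,h\text{ outside of }B(z,\sqrt r)]\lesssim(\epsilon/r)^{\alpha+\xi_2/2}.
\end{equation}
Together these give $|\E[J(z)]|\lesssim\epsilon^{\xi_0/2-\varsigma}+\epsilon^{-\alpha}(\epsilon/r)^{\alpha+\xi_2/2}$.

Suppose that $|z-w|\ge2\sqrt r$. On $H$, the variable $J(w)$ is $\CG$-measurable by Lemma~\ref{l:entry}. Also, $|J(w)|\lesssim\epsilon^{-\alpha}\one_{\mathcal C(w,r,\epsilon)}$, and this event is determined by $h$ outside of $B(z,\sqrt r)$. From \eqref{e:arm}, \eqref{e:onH}, and \eqref{e:offH} we get
\[ |\E[J(z)J(w)]|\lesssim\epsilon^{-\alpha}(\epsilon/r)^p\Big(\epsilon^{\xi_0/2-\varsigma}+\epsilon^{-\alpha}(\epsilon/r)^{\alpha+\xi_2/2}\Big). \]
For $\varsigma$ small and $p$ close to $\alpha$, this bound and the bound on $\E[J(z)]$ are at most a positive power of $\epsilon$. By \eqref{e:two}, the pairs with $|z-w|<2\sqrt r$ contribute $O(\epsilon^{-\xi'}r^{(2-\alpha)/2})$ to the integral. This is also a positive power of $\epsilon$ once $\xi'$ is small.
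\end{proof}

\subsection{Proof of the main theorem}\label{ss:final}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For the moment, define $\mu_\epsilon(dz)=I_\epsilon(z)\,dz$. This agrees with the introduction once we know that $\alpha=2-d$. Summing the estimates of Proposition~\ref{p:second} over dyadic scales shows that
\[ \E[I_\epsilon(z)]=G(z)+O(\epsilon^\xi) \]
for a locally bounded function $G$. It also shows that for each Borel set $A\subseteq K$, $\mu_\epsilon(A)$ converges in $L^2$ with mean square error $O(\epsilon^\xi)$, uniformly in $A$.

By the Borel--Cantelli lemma, the convergence is almost sure along $\epsilon_n=e^{-\sqrt n}$. Since $\epsilon_{n+1}/\epsilon_n\to1$ and $\epsilon^\alpha\mu_\epsilon(A)$ is monotone in $\epsilon$, it is almost sure as $\epsilon\to0$. The same argument applies to non-negative test functions. Using a countable dense family of them, we see that $\mu_\epsilon$ almost surely converges vaguely to a Radon measure $\mu$. The measures $\E[\mu_\epsilon]$ have locally bounded densities. Approximating $\one_A$ by continuous functions therefore identifies the limit of $\mu_\epsilon(A)$ as $\mu(A)$, and $\E[\mu(A)]=\int_AG(z)\,dz$.

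Next we show that $G(z)>0$. Stop a path from $I$ at a point $y\in\h$ shortly after it starts. By (F1), with positive probability $z$ lies in a bead $P$ between $\eta^y_\theta$ and $\eta^y_0$. In this case $\LL\cap\overline P=\LL(P)$. Proposition~\ref{p:one} and Fatou's lemma give $G(z)>0$.

We now identify $\alpha$. Let $A\subseteq K$ be a square of side $\ell$ and take $\epsilon=\ell^{4/\xi}$. By \eqref{e:two}, for every $\xi''>0$,
\[ \E[\mu(A)^2]\lesssim\E[\mu_\epsilon(A)^2]+\epsilon^\xi\lesssim\ell^{4-\alpha-\xi''}. \]
Summing over squares and over dyadic values of $\ell$, we find that the restriction of $\mu$ to any compact set has finite expected $s$-energy for every $s<2-\alpha$. The measure $\mu$ is carried by $\LL$ and is non-zero with positive probability. Frostman's lemma and \eqref{e:miller} thus give $d\ge2-\alpha$. Since $\alpha\le2-d$ by Proposition~\ref{p:one}, we conclude that $\alpha=2-d$.

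It remains to find the support of $\mu$. Let $y\in\h$ be the tip of one of the defining paths of $\LL$ at a rational time. Such points are dense in $\LL\cap\h$. By (F3), infinitely many beads $P$ between $\eta_\theta^y$ and $\eta_0^y$ shrink to $y$. By (F2), the sets $\LL\cap P=\LL(P)\cap P$ are conditionally independent conformal images of a single light cone in $\h$. What we have proved applies to that light cone. By conformal covariance, the events $\{\mu(P)>0\}$ are therefore conditionally independent and have the same positive probability. Infinitely many of them occur, so $y$ lies in the support of $\mu$.
\end{proof}

\end{document}
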